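\documentclass[12pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}

\title[Intermediate $C^*$-subalgebras of crossed products]{Intermediate $C^*$-subalgebras of crossed products by $C^*$-simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\Gamma$ be a countable $C^*$-simple group. A $\Gamma$-flow $X$ is called reflecting if every $C^*$-algebra between $C_r^*(\Gamma)$ and $C(X)\rtimes_r\Gamma$ is the crossed product of a factor of $X$. We show that every non-trivial such group has a minimal subshift that is not reflecting, which answers a question of Amrutam, Glasner and Glasner in the negative. We also prove that every minimal distal flow, and more generally every distal extension of minimal flows, is reflecting.
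\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $\Gamma$ be a countable group and $X$ a $\Gamma$-flow, that is, a compact metrizable $\Gamma$-space. There are two familiar ways to produce a $C^*$-algebra between $C_r^*(\Gamma)$ and $C(X)\rtimes_r\Gamma$. One can take the crossed product of a factor of $X$, or one can start from an ideal of $C_r^*(\Gamma)$, as in \cite{AGGZ}. Amrutam, Glasner and Glasner asked whether these are essentially the only sources \cite[Question~1.1]{AGG}. They singled out $C^*$-simple groups, for which the second source is absent, as the case to be decided first. In this paper, we decide that case.

We use their terminology in a relative form. Below, $\E:C(X)\rtimes_r\Gamma\to C(X)$ is the canonical conditional expectation.

\begin{definition}[Reflecting extensions]
An extension of flows $X\to Z$ is \emph{reflecting} if every $C^*$-algebra $\A$ with $C(Z)\rtimes_r\Gamma\subset\A\subset C(X)\rtimes_r\Gamma$ equals $C(Y)\rtimes_r\Gamma$ for an intermediate factor $X\to Y\to Z$. It is \emph{almost reflecting} if $\E(\A)\subset\A$ for every such $\A$. When $Z$ is a point, we apply these words to $X$.
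\end{definition}

A reflecting extension is almost reflecting. The question is of most interest for minimal flows, since otherwise $C(X)\rtimes_r\Gamma$ has ideals of its own. We show that the answer is negative for all the groups concerned.

\begin{theorem}\label{thm:negative}
Every non-trivial countable $C^*$-simple group has a minimal subshift that is not almost reflecting.
\end{theorem}

The new algebras come from a third source, namely the ideals of $C_r^*(H)$ for a subgroup $H$ fixing two suitable points. This source is available above every minimal flow that is not free.

\begin{theorem}\label{thm:free}
Let $\Gamma$ be a countable $C^*$-simple group and $Z$ a minimal flow. Then every extension $X\to Z$ with $X$ minimal is almost reflecting if and only if $\Gamma\curvearrowright Z$ is free.
\end{theorem}

The two points used in the construction are proximal. If the fibres contain no proximal pairs, then the expected correspondence holds over any minimal base.

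\begin{theorem}\label{thm:distal}
Let $\Gamma$ be a countable $C^*$-simple group. Then every distal extension of minimal $\Gamma$-flows is reflecting. In particular, every minimal distal $\Gamma$-flow is reflecting.
\end{theorem}

No approximation property is assumed here. The $C^*$-simplicity cannot be omitted, as an irrational rotation shows \cite{AGGZ}. We also find that the most classical boundary actions are counterexamples.

\begin{theorem}\label{thm:boundary}
\begin{enumerate}
\item If $\Gamma$ is a torsion-free non-amenable hyperbolic group, then continuum many $C^*$-algebras between $C_r^*(\Gamma)$ and $C(\partial\Gamma)\rtimes_r\Gamma$ are not invariant under $\E$.
\item If $\Gamma$ is a torsion-free lattice in $SU(1,1)$, then some $C^*$-algebra $\A$ between $C_r^*(\Gamma)$ and $C(\T)\rtimes_r\Gamma$ satisfies $\A\cap C(\T)=\mathbb C$, although $\E(\A)$ generates $C(\T)$.
\end{enumerate}
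\end{theorem}

Several positive results precede ours. Suzuki \cite{Suz} showed that extensions of free actions are almost reflecting, and reflecting if $\Gamma$ has the approximation property. This is the ``if'' part of Theorem~\ref{thm:free}. For the role of non-free points in general extensions, see \cite{Suz,Och}. Amrutam \cite{Amr} treated actions with a large kernel. In \cite{AGG}, uniformly rigid flows, and so equicontinuous ones, were shown to be almost reflecting when $\Gamma$ is a convergence group or a lattice in $SL_d(\mathbb R)$.

More recently, Houdayer and Le Bars \cite{HLB} proved that the flag manifold is reflecting for irreducible lattices in products of at least two rank one groups. Theorem~\ref{thm:boundary} shows how badly this fails for a single factor. For von Neumann algebras, compact extensions were handled by Chifan and Das \cite{CD}, and free ergodic distal actions of non-inner amenable groups by Chifan and Flood \cite{CF}. Those results concern weak closures and do not determine the intermediate $C^*$-algebras.

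The difficulty is that $\A$ need not be the range of a conditional expectation. Amrutam and Jiang \cite{AJ} met the same difficulty for invariant subalgebras of $C_r^*(\Gamma)$. They overcame it by \emph{selective averaging}: the conjugating elements are taken from a prescribed set, chosen so that the unwanted Fourier terms disappear while the wanted ones survive. We follow this idea, which is also related to the plump sets of \cite{AGG}.

In our setting, the wanted term is a function $\E(a)$, and a distal flow may have no non-trivial group elements that nearly fix it. We therefore preserve much less, namely a gap between the values of $\E(a)$ on two closed sets. For this it suffices to average over the return times of the two sets. The gap is then carried down the Furstenberg tower. Subsection~\ref{sub:strategy} describes the strategy. Averaging also supplies the room needed to build the subshifts of Theorem~\ref{thm:negative}.

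\section{Preliminaries}

\subsection{Reduced crossed products}
We write $(sf)(x)=f(s^{-1}x)$, and denote by $\lambda_s$ the canonical unitaries, so that $\lambda_sf\lambda_s^*=sf$. An element $a\in C(X)\rtimes_r\Gamma$ is determined by its Fourier coefficients $\E(a\lambda_s^*)$. An \emph{intermediate algebra} is a $C^*$-subalgebra containing $C_r^*(\Gamma)$.

The scalar case of the next inequality appears in the proof of \cite[Theorem~3.3]{AJ}; see also \cite[Lemma~2.1]{AK}.

\begin{lemma}\label{lem:dom}
If $g_i\in\Gamma$, $f_i\in C(X)$ and $\|f_i\|\le c_i$ for $1\le i\le m$, then $\|\sum_if_i\lambda_{g_i}\|\le\|\sum_ic_i\lambda_{g_i}\|$.
\end{lemma}
\begin{proof}
Use a faithful regular representation on $\ell^2(\Gamma,\mathcal H)$, in which $C(X)$ acts diagonally. For a vector $\xi$, put $|\xi|(t)=\|\xi(t)\|$. Then $|\sum_if_i\lambda_{g_i}\xi|\le\sum_ic_i\lambda_{g_i}|\xi|$ pointwise. Now take $\ell^2$-norms.
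\end{proof}

We use $C^*$-simplicity through the following theorem of Haagerup \cite[Theorem~4.5]{Haa} and Kennedy \cite{Ken}. If $\Gamma$ is $C^*$-simple, $F\subset\Gamma\setminus\{e\}$ is finite and $\epsilon>0$, then there are $s_1,\dots,s_m\in\Gamma$ with
\begin{equation}\label{eq:powers}
\Big\|\frac1m\sum_{i=1}^m\lambda_{s_i^{-1}gs_i}\Big\|<\epsilon\qquad(g\in F).
\end{equation}

\subsection{Distal extensions}
An extension $X\to Y$ is \emph{distal} if $\inf_sd(sx,sx')>0$ for all distinct $x,x'$ in a common fibre. It is \emph{equicontinuous} if for every $\epsilon>0$ there is $\delta>0$ such that $\sup_sd(sx,sx')<\epsilon$ whenever $x,x'$ lie in a common fibre and $d(x,x')<\delta$. If $X\to Y\to Z$ are extensions of minimal flows and $X\to Z$ is distal, then so are $X\to Y$ and $Y\to Z$.

We need two classical facts about a distal extension $X\to Y$ of minimal flows; see \cite{Fur,Gla} and \cite[Chapter~V]{dV}.
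\begin{itemize}
\item[(D1)] (Furstenberg structure theorem.) There are an ordinal $\eta$ and a tower of factors $(X_\alpha)_{\alpha\le\eta}$ with $X_0=Y$ and $X_\eta=X$, in which each $X_{\alpha+1}\to X_\alpha$ is equicontinuous and not injective, and $X_\alpha=\varprojlim_{\beta<\alpha}X_\beta$ for limit ordinals $\alpha$.
\item[(D2)] (Relatively invariant measure.) There is a $\Gamma$-equivariant conditional expectation $C(X)\to C(Y)$.
\end{itemize}

The semigroup $\beta\Gamma$ of ultrafilters acts on every flow by $ux=\lim_{s\to u}sx$. A \emph{minimal idempotent} is an element $u=u^2$ lying in a minimal closed $\Gamma$-invariant subset of $\beta\Gamma$. Every point of a minimal flow is fixed by some minimal idempotent \cite[Chapter~IV]{dV}.

If $X\to Y$ is distal and a minimal idempotent $u$ fixes $y\in Y$, then $u$ fixes every $x$ above $y$. Indeed, $x$ and $ux$ lie in the same fibre, and they are proximal because $u(ux)=ux$.

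\subsection{General strategy}\label{sub:strategy}
Fix an intermediate algebra $\A\subset C(X)\rtimes_r\Gamma$. Averaging will produce functions that are close to $\A$, but these functions need not converge. We therefore work with
\[
\mathcal D=\{(f_n)\in\ell^\infty(\mathbb N,C(X)):\dist(f_n,\A)\to0\}.
\]
This is a unital $C^*$-subalgebra of $\ell^\infty(\mathbb N,C(X))$.

\begin{definition}
Two non-empty closed sets $C,C'\subset X$ \emph{have a gap} if $\max_Cf<\min_{C'}f$ for some real-valued $f\in\E(\A)$. They are \emph{split} if there is $(f_n)\in\mathcal D$ with $0\le f_n\le1$, $f_n|_C=0$ and $f_n|_{C'}=1$ for all $n$.
\end{definition}

Both relations are symmetric. The first is stable under small enlargements, and the second under finite unions.

\begin{lemma}\label{lem:calculus}
\begin{enumerate}
\item If $C$ and $C'$ have a gap, then $C$ has an open neighbourhood all of whose non-empty closed subsets have a gap with $C'$.
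\item If $C_1,\dots,C_k$ are each split from $C'$, then so is their union.
\item Split sets have a gap.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), take $\{f<\min_{C'}f\}$. For (2), multiply the $k$ sequences. For (3), choose $n$ and a self-adjoint $a\in\A$ with $\|a-f_n\|<1/2$. Then $\|\E(a)-f_n\|<1/2$, so $\E(a)$ gives a gap.
\end{proof}

The following proposition turns splitting into membership in $\A$.

\begin{prop}\label{prop:strategy}
Let $X\to W\to Y$ be extensions with $C(Y)\subset\A$. Suppose that any two disjoint non-empty closed subsets of a fibre of $W\to Y$ have split preimages in $X$. Then $C(W)\subset\A$.
\end{prop}
\begin{proof}
Fix $g\in C(W)$ with $0\le g\le1$, and $N\ge1$. Let $y\in Y$. For $1\le j\le N$, the hypothesis gives $(f_{j,n})_n\in\mathcal D$ with values in $[0,1]$ such that, above $y$, we have $f_{j,n}=0$ where $g\le(j-1)/N$ and $f_{j,n}=1$ where $g\ge j/N$. (If one of these sets is empty, use a constant.) Then $|\frac1N\sum_jf_{j,n}-g|\le1/N$ above $y$.

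Taking $n$ large, we obtain $h_y\in C(X)$, $a_y\in\A$ and an open neighbourhood $O_y$ of $y$ such that $\|h_y-a_y\|<1/N$, and $|h_y-g|<2/N$ above $O_y$. Let $(\phi_i)$ be a finite partition of unity in $C(Y)$, with $\phi_i$ supported in $O_{y_i}$. Then $a=\sum_i\phi_i^{1/2}a_{y_i}\phi_i^{1/2}$ lies in $\A$. The map $(b_i)\mapsto\sum_i\phi_i^{1/2}b_i\phi_i^{1/2}$ is unital and completely positive, so
\[
\|a-g\|\le\max_i\|a_{y_i}-h_{y_i}\|+\Big\|\sum_i\phi_ih_{y_i}-g\Big\|\le\frac3N .
\]
Since $N$ is arbitrary, $g\in\A$.
\end{proof}

\section{Averaging over prescribed sets and its consequences}
In this section, $\Gamma$ is $C^*$-simple. We first show that the conjugating elements can be taken from any member of a minimal idempotent.

\begin{theorem}\label{thm:averaging}
Let $u\in\beta\Gamma$ be a minimal idempotent and $S\in u$. For every $a\in C(X)\rtimes_r\Gamma$ and $\epsilon>0$, there are $r_1,\dots,r_m\in S$ with
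\[
\Big\|\frac1m\sum_{i=1}^m\lambda_{r_i}^*(a-\E(a))\lambda_{r_i}\Big\|<\epsilon .
\]
\end{theorem}
\begin{proof}
By approximation and Lemma~\ref{lem:dom}, it suffices to find, for each finite $F\subset\Gamma\setminus\{e\}$ and $\epsilon>0$, elements $r_i\in S$ that satisfy \eqref{eq:powers}.

Let $M\subset\beta\Gamma$ be the minimal set containing $u$. The ultrafilters containing $S$ form a clopen set $\overline S$ which meets $M$. Hence $M\subset K^{-1}\overline S$ for some finite $K\subset\Gamma$. By \eqref{eq:powers}, choose $s_1,\dots,s_m$ with
\[
\Big\|\frac1m\sum_i\lambda_{s_i^{-1}k^{-1}gks_i}\Big\|<\frac{\epsilon}{|K|}\qquad(g\in F,\ k\in K).
\]
Since $s_iu\in M$, there is $k_i\in K$ with $k_is_iu\in\overline S$. This means that $\{t:k_is_it\in S\}\in u$. Take $t$ in the intersection of these $m$ sets, and put $r_i=k_is_it\in S$. Conjugation by $\lambda_t$ is isometric, so Lemma~\ref{lem:dom} gives
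\[
\Big\|\frac1m\sum_i\lambda_{r_i^{-1}gr_i}\Big\|
=\Big\|\frac1m\sum_i\lambda_{s_i^{-1}k_i^{-1}gk_is_i}\Big\|
\le\Big\|\sum_{k\in K}\frac1m\sum_i\lambda_{s_i^{-1}k^{-1}gks_i}\Big\|<\epsilon
\]
for every $g\in F$.
\end{proof}

Call a closed set $C\subset X$ \emph{$u$-stable} if $\{s:sC\subset U\}\in u$ for every open $U\supset C$.

\begin{prop}\label{prop:boost}
Let $u$ be a minimal idempotent and $\A$ an intermediate algebra. If two $u$-stable sets have a gap, then they are split.
\end{prop}
\begin{proof}
Let $f=\E(a)$ be real-valued, with $a\in\A$ and $\max_Cf<c<c'<\min_{C'}f$. The set
\[
S=\{s\in\Gamma:\ f<c\text{ on }sC,\ \ f>c'\text{ on }sC'\}
\]
belongs to $u$. For each $n$, take $r_1,\dots,r_m\in S$ from Theorem~\ref{thm:averaging} with $\epsilon=1/n$, and put $g_n(x)=\frac1m\sum_if(r_ix)$.

Then $g_n$ is within $1/n$ of $\frac1m\sum_i\lambda_{r_i}^*a\lambda_{r_i}\in\A$, and $\|g_n\|\le\|f\|$. So $(g_n)\in\mathcal D$. Moreover, $g_n<c$ on $C$ and $g_n>c'$ on $C'$. Let $h:\mathbb R\to[0,1]$ be continuous, equal to $0$ on $(-\infty,c]$ and to $1$ on $[c',\infty)$. The sequence $(h\circ g_n)\in\mathcal D$ splits $C$ and $C'$.
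\end{proof}

Our second consequence says that the coset space of an amenable subgroup contains, uniformly, many points near which it looks like $\Gamma$. It is a form of Kennedy's theorem that such subgroups are not confined \cite{Ken}.

\begin{lemma}\label{lem:room}
Let $H\le\Gamma$ be amenable, $Z$ a minimal flow and $\zeta:\Gamma/H\to Z$ an equivariant map. Let $T\subset\Gamma$ be finite and $V\subset Z$ non-empty and open. Then there is a finite $R\subset\Gamma$ such that, for every $p\in\Gamma/H$, the set $Rp$ contains a point $q$ with $\zeta(q)\in V$ and $t\mapsto tq$ injective on $T$.
\end{lemma}
\begin{proof}
Choose a finite $K$ with $K^{-1}V=Z$, and put $F=\{k^{-1}t^{-1}t'k:k\in K,\ t\ne t'\in T\}$. Take $s_1,\dots,s_m$ as in \eqref{eq:powers} with $\epsilon=1/(|F|+1)$.

Since $H$ is amenable, the representation on $\ell^2(\Gamma/H)$ is weakly contained in the regular one. Apply its vector state at $\delta_p$ to \eqref{eq:powers}. For each $g\in F$, the proportion of indices $i$ with $gs_ip=s_ip$ is less than $\epsilon$. So some $s_ip$ is fixed by no element of $F$. Choose $k\in K$ with $k\zeta(s_ip)\in V$. Then $q=ks_ip$ is as required, with $R=K\{s_1,\dots,s_m\}$.
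\end{proof}

\section{Intermediate subalgebras of distal extensions}
In the next two subsections, $\Gamma$ is $C^*$-simple, $\A\subset C(X)\rtimes_r\Gamma$ is an intermediate algebra, and $X\to Y$ is a distal extension of minimal flows with a tower as in (D1), where $\eta\ge1$. Let $p_\alpha:X\to X_\alpha$ be the factor maps. We call the fibres of $p_\alpha$ the \emph{$\alpha$-fibres}.

Fix $y\in Y$ and a minimal idempotent $u$ with $uy=y$. Then $u$ fixes every point above $y$, in $X$ and hence in each $X_\alpha$.

\subsection{Sets preserved by the averaging}
The maps $p_\alpha$ are closed. Thus every open set containing $p_\alpha^{-1}(D)$, with $D\subset X_\alpha$, contains $p_\alpha^{-1}(O)$ for some open $O\supset D$. We use this repeatedly.

\begin{lemma}\label{lem:stable}
Let $D$ be a non-empty closed subset of a fibre of $X_{\beta+1}\to X_\beta$ lying above $y$. Then $p_{\beta+1}^{-1}(D)$ is $u$-stable.
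\end{lemma}
\begin{proof}
It suffices to show that $\{s:sD\subset O\}\in u$ when $O$ is the $2\epsilon$-neighbourhood of $D$. Let $\delta$ correspond to $\epsilon$ in the definition of equicontinuity. Choose a finite $N\subset D$ such that every point of $D$ is at distance less than $\delta$ from $N$. Since $u$ fixes each point of $N$, the set $\{s:d(sv,v)<\epsilon\text{ for all }v\in N\}$ belongs to $u$. For $s$ in this set, $sD\subset O$.
\end{proof}

\begin{lemma}\label{lem:step}
Let $D$ be as in Lemma~\ref{lem:stable}, and let $C'$ be $u$-stable. If $p_{\beta+1}^{-1}(v)$ has a gap with $C'$ for each $v\in D$, then $p_{\beta+1}^{-1}(D)$ is split from $C'$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:calculus}(1) and compactness, $D$ is a finite union of non-empty closed sets $D_i$ such that $p_{\beta+1}^{-1}(D_i)$ has a gap with $C'$. These preimages are $u$-stable, so each is split from $C'$ by Proposition~\ref{prop:boost}. Now apply Lemma~\ref{lem:calculus}(2).
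\end{proof}

Note that the finite cover is chosen before we average. This is why the errors do not accumulate.

\subsection{Descending the tower}
\begin{prop}\label{prop:descent}
Let $D$ be a non-empty closed subset of the fibre of $X_1\to Y$ above $y$, and let $C=p_1^{-1}(D)$. Let $C'$ be $u$-stable. If every point of $C$ has a gap with $C'$, then $C$ and $C'$ are split.
\end{prop}
\begin{proof}
Let $\alpha\ge1$ be the least ordinal such that every $\alpha$-fibre contained in $C$ has a gap with $C'$. It exists because $\eta$ has this property. By Lemma~\ref{lem:step} with $\beta=0$, it suffices to prove that $\alpha=1$.

Suppose that $\alpha=\beta+1$ with $\beta\ge1$. A $\beta$-fibre contained in $C$ is the preimage under $p_{\beta+1}$ of a fibre of $X_{\beta+1}\to X_\beta$. By Lemma~\ref{lem:step} it is split from $C'$, so it has a gap with $C'$. This contradicts the minimality of $\alpha$.

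Suppose that $\alpha$ is a limit ordinal. For $x\in C$, let $U_x$ be the neighbourhood of the $\alpha$-fibre through $x$ given by Lemma~\ref{lem:calculus}(1). The $\beta$-fibres through $x$, for $\beta<\alpha$, are compact and decrease to the $\alpha$-fibre. Hence there are $1\le\beta_x<\alpha$ and an open $O_x\subset X_{\beta_x}$ with
\[
x\in p_{\beta_x}^{-1}(O_x)\subset U_x .
\]
Finitely many of the sets $p_{\beta_x}^{-1}(O_x)$ cover $C$. Let $\beta<\alpha$ be the largest of the corresponding ordinals. A $\beta$-fibre contained in $C$ meets one of these sets, and is then contained in it. So it has a gap with $C'$, which again contradicts minimality.
\end{proof}

\subsection{From intermediate algebras to factors}
\begin{proof}[Proof of Theorem~\ref{thm:distal}]
Let $X\to Z$ be a distal extension of minimal flows, and let $C(Z)\rtimes_r\Gamma\subset\A\subset C(X)\rtimes_r\Gamma$. Define factors $X\to X'\to Y\to Z$ by
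\[
C(X')=C^*(\E(\A)),\qquad C(Y)=\A\cap C(X).
\]
By (D2), there is an equivariant conditional expectation $C(X)\to C(X')$. It extends to a conditional expectation of the reduced crossed products, acting on each Fourier coefficient separately. The coefficients of $a\in\A$ lie in $\E(\A)$, so this extension fixes $a$. Hence $\A\subset C(X')\rtimes_r\Gamma$, and we may replace $X$ by $X'$. Any two distinct points of $X$ now have a gap. Since $C(Y)\rtimes_r\Gamma\subset\A$, it remains to show that $X=Y$.

Suppose not, and take a tower for $X\to Y$. Let $y\in Y$, and choose a minimal idempotent $u$ fixing $y$. Let $D,D'$ be disjoint non-empty closed subsets of the fibre of $X_1\to Y$ above $y$. Their preimages $C,C'\subset X$ are $u$-stable by Lemma~\ref{lem:stable}.

For $x'\in C'$, the set $\{x'\}$ is $u$-stable and has a gap with every point of $C$. By Proposition~\ref{prop:descent}, $C$ is split from $\{x'\}$. Thus every point of $C'$ has a gap with $C$. A second application of Proposition~\ref{prop:descent}, with the roles exchanged, shows that $C$ and $C'$ are split.

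Proposition~\ref{prop:strategy} now gives $C(X_1)\subset\A\cap C(X)=C(Y)$. This is impossible, because $X_1\to Y$ is not injective.
\end{proof}

\section{Intermediate subalgebras from ideals of stabilizers}

\subsection{Pairs that differ on one coset}
The idea of building intermediate algebras from ideals comes from \cite{AGGZ}. Here we apply it to a subgroup.

\begin{prop}\label{prop:exotic}
Let $X\to Z$ be an extension of flows. Let $x_0,x_1\in X$ lie in a common fibre and be fixed by a subgroup $H\le\Gamma$. Suppose that $f\in C(X)$ satisfies
\begin{equation}\label{eq:pair}
f(sx_1)-f(sx_0)=1_H(s)\qquad(s\in\Gamma).
\end{equation}
Then for each proper closed ideal $J$ of $C_r^*(H)$ there is a $C^*$-algebra $\A_J$ between $C(Z)\rtimes_r\Gamma$ and $C(X)\rtimes_r\Gamma$ with
\[
\{c\in C_r^*(H):fc\in\A_J\}=J .
\]
If $J\ne0$, then $\E(\A_J)\not\subset\A_J$.
\end{prop}
\begin{proof}
Let $\sigma$ be a unital representation of $C_r^*(H)$ on $\mathcal H_\sigma$ with kernel $J$. The induced space consists of the maps $\xi:\Gamma\to\mathcal H_\sigma$ with $\xi(sh)=\sigma(h)^{-1}\xi(s)$ for $h\in H$ that are square summable over $\Gamma/H$. For $i=0,1$, define a covariant representation on it by
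\[
(\rho_i(\phi)\xi)(s)=\phi(sx_i)\xi(s),\qquad(\rho_i(\lambda_t)\xi)(s)=\xi(t^{-1}s).
\]
Let $P$ be the projection onto the maps supported on $H$. Its range is a cyclic subspace, which we identify with $\mathcal H_\sigma$. The compression of $\rho_i$ to it agrees with the unital completely positive map
\[
C(X)\rtimes_r\Gamma\longrightarrow C(X)\rtimes_rH\longrightarrow C_r^*(H)\overset{\sigma}{\longrightarrow}\mathbb B(\mathcal H_\sigma),
\]
where the first arrow is the canonical expectation and the second is evaluation at $x_i$. So $\rho_i$ is the minimal Stinespring dilation of this map. In particular, it is a representation of the reduced crossed product.

Put $\A_J=\{b:\rho_0(b)=\rho_1(b)\}$. This is a $C^*$-algebra containing $C(Z)$ and all $\lambda_t$. By \eqref{eq:pair}, $\rho_1(f)-\rho_0(f)=P$. For $c\in C_r^*(H)$, it follows that $\rho_1(fc)-\rho_0(fc)=\sigma(c)P$, which vanishes exactly when $c\in J$.

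Taking $c=1$ shows that $f\notin\A_J$. If $c\in J$ is positive and non-zero, then $fc\in\A_J$, while $\E(fc)$ is a non-zero scalar multiple of $f$.
\end{proof}

If $H$ is amenable and non-trivial, then the kernel of the trivial character is a non-zero proper ideal. So in that case $X\to Z$ is not almost reflecting.

\subsection{Minimal flows containing such a pair}
Let $\Gamma$ act on $\{0,1\}^\Gamma$ by $(s\omega)(t)=\omega(ts)$. The construction below uses nested patterns and maximal packings, in the spirit of the blueprints of Gao, Jackson and Seward \cite{GJS}. We carry it out on $\Gamma/H$ in order to obtain $H$-fixed points.

\begin{prop}\label{prop:subshift}
Let $\Gamma$ be a non-trivial countable $C^*$-simple group, $Z$ a minimal flow, and $H$ an amenable subgroup fixing a point $z\in Z$. Then there are $H$-fixed $\omega_0,\omega_1\in\{0,1\}^\Gamma$ with $\omega_1-\omega_0=1_H$, such that $(z,\omega_0)$ and $(z,\omega_1)$ lie in one minimal subflow of $Z\times\{0,1\}^\Gamma$.
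\end{prop}
\begin{proof}
The set $\Gamma/H$ is infinite, since $\Gamma$ is non-amenable. Write $o$ for the coset $H$. Let $\Omega$ stand for either $\Gamma$ or $\Gamma/H$, with the left action, and let $\zeta:\Omega\to Z$ send $s$, respectively $so$, to $sz$. A \emph{patch} is a function from a subset of $\Omega$ to $\{0,1,*\}$. It is \emph{total} if its domain is $\Omega$. Exhaust $\Gamma$ by finite sets $e\in F_1\subset F_2\subset\cdots$.

For each $k\ge1$, we shall construct a finite set $T_k\supset F_k$, a word $w_k:T_k\to\{0,1\}$, an open set $V_k\ni z$ of diameter less than $1/k$, and finite sets $L_k,K_k\subset\Gamma$. We use the following terms.
\begin{itemize}
\item The word $w_k$ \emph{occurs} in a patch $\psi$ at $q\in\Omega$ if $\zeta(q)\in V_k$, $T_kq\subset\dom\psi$, and $\psi(tq)=w_k(t)$ for all $t\in T_k$.
\item A point $q\in\Gamma/H$ is \emph{$k$-available} if $\zeta(q)\in V_k$ and $t\mapsto tq$ is injective on $T_k$. Then $tq\mapsto w_k(t)$ is a patch, called the \emph{copy} of $w_k$ at $q$.
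\item A patch $\psi$ is \emph{$k$-good} if, for every $p\in\Omega$ such that $L_kp$ meets $\dom\psi$, the word $w_k$ occurs in $\psi$ at some point of $K_kp$.
\end{itemize}
A union of compatible $k$-good patches is $k$-good. The data will satisfy two conditions.
\begin{itemize}
\item[(A$_k$)] We have $e\in L_k$, and for each $p\in\Gamma/H$ there is a $k$-available $q$ with $T_kq\subset L_kp$.
\item[(B$_k$)] If $w_k$ occurs in $\psi$ at $q$, then $\psi|_{T_kq}$ is $j$-good for every $j\le k$.
\end{itemize}
Suppose the data have been constructed for $k\le n$. Call a patch \emph{good} if it is $k$-good for all $k\le n$.

\smallskip
\emph{Step 1: a total good patch $\psi$ has a finite good restriction whose domain contains any given finite set $D_0$.}
For $k=1,\dots,n$ in turn, consider the finitely many $p$ such that $L_kp$ meets $D_{k-1}$. For each of them, choose $q\in K_kp$ at which $w_k$ occurs in $\psi$. Let $D_k$ be the union of $D_{k-1}$ and these sets $T_kq$.

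We claim that $\psi|_{D_k}$ is $j$-good for $j\le k$. For $j<k$, it is a union of $j$-good patches, by induction and (B$_k$). For $j=k$, use the construction if $L_kp$ meets $D_{k-1}$, and (B$_k$) if it meets one of the added sets. So $\psi|_{D_n}$ is good.

\smallskip
\emph{Step 2: a good patch on $\Gamma/H$ extends to a total good patch, with all new values in $\{0,1\}$.}
We treat $k=n,n-1,\dots,1$ in turn. At stage $k$, the current patch is $j$-good for $j\le k$. Add a maximal family of copies of $w_k$ whose domains are disjoint from each other and from the current domain. By (B$_k$), the new patch is still $j$-good for $j\le k$.

By maximality, the new domain meets $T_kq$ for every $k$-available $q$. By (A$_k$), it meets $L_kp$ for every $p$. Therefore $w_k$ occurs at a point of $K_kp$ for \emph{every} $p\in\Gamma/H$, and all further extensions are $k$-good. After the last stage, assign $0$ to the remaining points.

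\smallskip
\emph{Step 3: the induction.}
Along with the data, we build increasing finite patches $\theta_n$ on $\Gamma/H$. Each takes the value $*$ exactly at $o$, and $\theta_n$ is $k$-good for $k\le n$. Let $\theta_0$ have domain $\{o\}$.

Given $\theta_n$, extend it to a total good patch $\psi$ by Step 2. Let $i\in\{0,1\}$ be congruent to $n+1$ modulo $2$. Define $\tilde\psi$ on $\Gamma$ by $\tilde\psi(s)=\psi(so)$ for $s\notin H$, and $\tilde\psi=i$ on $H$. An occurrence in $\psi$ at $so$ gives an occurrence in $\tilde\psi$ at $s$, so $\tilde\psi$ is good. By Step 1, it has a good restriction $w_{n+1}$ with finite domain $T_{n+1}\supset F_{n+1}$.

There are finitely many pairs $(k,r)$ with $k\le n$ such that $w_k$ occurs in $w_{n+1}$ at $r$, and $rz\in V_k$ for each of them. Choose an open $V_{n+1}\ni z$ of diameter less than $1/(n+1)$ such that $rV_{n+1}\subset V_k$ for all these pairs. Take $R$ from Lemma~\ref{lem:room} for $T_{n+1}$ and $V_{n+1}$, and put $L_{n+1}=T_{n+1}R\cup\{e\}$. This gives (A$_{n+1}$).

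By Step 1, $\psi$ has a finite good restriction $\theta'$ whose domain contains $\dom\theta_n$ and $T_{n+1}o$. Since $\Gamma/H$ is infinite, some $L_{n+1}p$ misses $\dom\theta'$. So there is a copy of $w_{n+1}$, say at $q_0$, whose domain misses $\dom\theta'$. Let $\theta_{n+1}$ be the union of $\theta'$ and this copy. Finally, choose a finite set $K_{n+1}\supset T_{n+1}^{-1}L_{n+1}$ so large that $q_0\in K_{n+1}p$ for the finitely many $p$ such that $L_{n+1}p$ meets $\dom\theta_{n+1}$.

We check (B$_{n+1}$). Let $w_{n+1}$ occur in a patch $\chi$ at $q$. Let $j\le n+1$, and suppose that $lp=tq$ with $l\in L_j$ and $t\in T_{n+1}$. If $j=n+1$, then $q=t^{-1}lp\in K_{n+1}p$, as required. If $j\le n$, then $L_j(l^{-1}t)$ meets $T_{n+1}$. As $w_{n+1}$ is $j$-good, $w_j$ occurs in it at $r=\kappa l^{-1}t$ for some $\kappa\in K_j$. Since $\zeta(rq)\in rV_{n+1}\subset V_j$, the word $w_j$ occurs in $\chi|_{T_{n+1}q}$ at $rq=\kappa p$. This proves (B$_{n+1}$).

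It follows that $\theta_{n+1}$ is $k$-good for $k\le n$. It is $(n+1)$-good by the choice of $K_{n+1}$.

\smallskip
\emph{Step 4: the limit.}
The patch $\theta=\bigcup_n\theta_n$ is total, and it is $k$-good for every $k$. Put $\omega_i(s)=\theta(so)$ for $s\notin H$, and $\omega_i=i$ on $H$. These points are $H$-fixed, and $\omega_1-\omega_0=1_H$. Let $x_i=(z,\omega_i)$ and
\[
U_k=\overline{V_k}\times\{\omega:\omega|_{T_k}=w_k\}.
\]
By construction, $w_k=\omega_i|_{T_k}$ when $k\equiv i$ modulo $2$. So the closed sets $U_k$ shrink to $x_0$ along even $k$, and to $x_1$ along odd $k$.

For every $s\in\Gamma$, the word $w_k$ occurs in $\theta$ at $\kappa so$ for some $\kappa\in K_k$. This implies $\kappa sx_0\in U_k$. Hence the orbit closure $X$ of $x_0$ is contained in $K_k^{-1}U_k$. Every orbit in $X$ therefore meets every $U_k$, and has both $x_0$ and $x_1$ in its closure. Thus $X$ is minimal and contains $x_1$.
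\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:negative} and~\ref{thm:free}]
Suppose that a point $z\in Z$ is fixed by a non-trivial cyclic subgroup $H$. Let $X$ be the minimal flow of Proposition~\ref{prop:subshift}. It is an extension of $Z$, and the function $f(y,\omega)=\omega(e)$ satisfies \eqref{eq:pair}. By Proposition~\ref{prop:exotic}, $X\to Z$ is not almost reflecting. When $Z$ is a point, $X$ is a subshift, and we obtain Theorem~\ref{thm:negative}.

For the converse, we recall the argument of \cite{Suz}. Let $Z$ be free, and let $a\in\A\supset C(Z)\rtimes_r\Gamma$. Approximate $a-\E(a)$ within $\epsilon$ by $\sum_{g\in F}f_g\lambda_g$, where $e\notin F$. Choose a finite partition of unity $(\phi_i)$ in $C(Z)$ with $\phi_i\cdot g\phi_i=0$ for all $i$ and all $g\in F$. Then $\sum_i\phi_i^{1/2}a\phi_i^{1/2}\in\A$ is within $\epsilon$ of $\E(a)$.
\end{proof}

\begin{remark}
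An extension of a flow that is not almost reflecting is itself not almost reflecting as a flow, since the same algebra is a witness. Every countable group has a free minimal flow \cite{GJS}. Taking a minimal subset of its product with the subshift of Theorem~\ref{thm:negative}, we get counterexamples that are both free and minimal.
\end{remark}

\section{Boundary actions in rank one}
For the free group, the counterexample can be written down explicitly.

\begin{example}
Let $\Gamma=\mathbb F_2=\langle a,b\rangle$. Let $f\in C(\partial\mathbb F_2)$ be the indicator function of the reduced words beginning with the letter $a$. The translate by $s$ of the axis of $a$ contains the edge from $e$ to $a$ exactly when $s\in\langle a\rangle$. So \eqref{eq:pair} holds with $x_1=a^{+\infty}$, $x_0=a^{-\infty}$ and $H=\langle a\rangle$. Consequently, the $C^*$-algebra generated by $C_r^*(\mathbb F_2)$ and $f(1-\lambda_a)$ does not contain $f=\E(f(1-\lambda_a))$.
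\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:boundary}(1)]
Let $H$ be a maximal cyclic subgroup, with fixed points $x_0,x_1\in\partial\Gamma$. The pairs $\{sx_0,sx_1\}$, indexed by $sH\in\Gamma/H$, are pairwise disjoint \cite[Lemma~4.1]{AJ}.

For each $\epsilon>0$, only finitely many of these pairs have visual diameter at least $\epsilon$. Indeed, a geodesic joining such a pair meets a fixed ball of $\Gamma$ and stays uniformly close to the coset $sH$.

Hence the equivalence relation that identifies $sx_0$ with $sx_1$ for all $s\notin H$ is closed. Its quotient is compact Hausdorff, and $x_0,x_1$ have distinct images in it. Urysohn's lemma gives $f$ satisfying \eqref{eq:pair}. Since $C_r^*(H)\cong C(\T)$ has continuum many closed ideals, Proposition~\ref{prop:exotic} applies.
\end{proof}

The last example makes no use of stabilizers. It rests on the classical fact that the Hardy projection commutes with continuous functions modulo compact operators.

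\begin{proof}[Proof of Theorem~\ref{thm:boundary}(2)]
For $g=\left(\begin{smallmatrix}\alpha&\beta\\ \bar\beta&\bar\alpha\end{smallmatrix}\right)\in\Gamma$, put
\[
(U_{g^{-1}}\xi)(w)=(\bar\beta w+\bar\alpha)^{-1}\xi(gw),\qquad\xi\in L^2(\T).
\]
This unitary representation preserves the Hardy space $H^2$, so it commutes with the projection $P$ onto $H^2$. Together with multiplication operators, it defines a representation $\pi$ of $\mathcal B=C(\T)\rtimes_r\Gamma$, because $\Gamma\curvearrowright\T$ is topologically amenable. Since the action is ergodic for Lebesgue measure, $\pi$ is irreducible. Let
\[
\A=\{b\in\mathcal B:[P,\pi(b)]=0\}\supset C_r^*(\Gamma).
\]
If $f\in\A\cap C(\T)$, then $f$ and $\bar f$ lie in $H^2$, so $f$ is constant.

Let $\mathcal K$ be the space of compact operators from $H^2$ to $(H^2)^\perp$. The formula $\delta(b)=(1-P)\pi(b)P$ defines a bounded map $\mathcal B\to\mathcal K$. A self-adjoint $b$ lies in $\A$ exactly when $\delta(b)=0$.

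Fix distinct $x,x'\in\T$, and let $\pi'$ be the direct sum of the regular representations of $\mathcal B$ at these two points. Both $b\mapsto\E(b)(x)$ and $b\mapsto\E(b)(x')$ are vector states of $\pi'$. The restriction to $C(\T)$ is atomic for $\pi'$ and diffuse for $\pi$, so the two representations are disjoint.

Let $k\in\mathcal K$. By Kaplansky's density theorem, there is a net of self-adjoint $b_i$ with $\|b_i\|\le\|k\|$ such that $\pi(b_i)\to k+k^*$ and $\pi'(b_i)\to0$ strongly. Then $\delta(b_i)\to k$ weakly in the Banach space $\mathcal K$. By Mazur's theorem, for every $\epsilon>0$ there is a self-adjoint $b$ with
\[
\|b\|\le\|k\|,\qquad\|\delta(b)-k\|<\epsilon,\qquad|\E(b)(x)|<\epsilon,\qquad|\E(b)(x')|<\epsilon .
\]
Apply this to $k$ and then to the successive remainders, with $\epsilon=4^{-n}$ at the $n$th step. The resulting series converges to a self-adjoint $b$ with $\delta(b)=k$ and $|\E(b)(x)|,|\E(b)(x')|\le1/3$.

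Now take $k=\delta(f)$, where $f\in C(\T)$ is real-valued, $f(x)=1$ and $f(x')=0$. Then $f-b\in\A$, and $\E(f-b)$ separates $x$ from $x'$. By the Stone--Weierstrass theorem, $\E(\A)$ generates $C(\T)$.
\end{proof}

Our results do not classify the intermediate algebras of an arbitrary minimal flow. They suggest two questions, in which $\Gamma$ is $C^*$-simple.

\begin{question}
Let $X$ be minimal and $\A$ an intermediate algebra. Does $\A$ contain $C(W)$ for every distal factor $W$ with $C(W)\subset C^*(\E(\A))$?
\end{question}

\begin{question}
Suppose that every non-trivial factor of a minimal flow $X$ is free. Must $X$ be almost reflecting?
\end{question}

\end{document}
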